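\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Gal}{Gal}
\def\GL{{\rm GL}}\def\M{{\rm M}}\def\St{{\rm St}}\def\st{{\rm st}}
\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\fa{\mathfrak a}\def\fb{\mathfrak b}\def\fh{\mathfrak h}\def\fj{\mathfrak j}
\def\fk{\mathfrak k}\def\fl{\mathfrak l}\def\fo{\mathfrak o}\def\fP{\mathfrak P}
\def\sG{\mathsf G}\def\sT{\mathsf T}\def\sR{\mathsf R}
\def\cH{\mathcal H}\def\cM{\mathcal M}\def\bM{\mathbf M}\def\bN{\mathbf N}

\begin{document}

\title{Tempered Representations of $\GL_m(D)$ Distinguished by Orthogonal Involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
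\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview and earlier work}

Let $D$ be the quaternion division algebra over a finite extension $F$ of $\mathbb Q_p$, with $p$ odd. Put $A=\M_m(D)$ and $G=G_m=A^\times$, and write $a^*$ for the conjugate transpose of $a\in A$. The group $G$ acts by $g\cdot x=gxg^*$ on the space
$$X=\{x\in G: x^*=-x\}$$
of invertible skew-hermitian matrices. The maps $\sigma_x(a)=xa^*x^{-1}$, for $x\in X$, are the orthogonal involutions of $A$, and the stabilizer $O_x$ of $x$ is the group of $F$-points of a form of ${\rm O}_{2m}$.

We determine $\dim\Hom_{O_x}(\pi,1)$ for every $x$ and every irreducible tempered complex representation $\pi$ of $G$. The answer is simplest when it is summed over the orbits in $X$ and expressed through the Jacquet--Langlands correspondence.

\begin{theorem}\label{total}
Let $\delta$ be a discrete series representation of $G$. Write its transfer to $\GL_{2m}(F)$ as a generalized Steinberg representation $\St_l(\pi_0)$, with $\pi_0$ a cuspidal representation of $\GL_N(F)$. Then
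$$\dim\Hom_G(\delta,C^\infty(X))=
\begin{cases}
l+1,&N\text{ odd},\\
(l+1)^2,&N\text{ even},\ \omega_{\pi_0}(-1)=1,\\
1,&N\text{ even},\ \omega_{\pi_0}(-1)=-1,\ l\text{ even},\\
0,&N\text{ even},\ \omega_{\pi_0}(-1)=-1,\ l\text{ odd}.
\end{cases}$$
In particular, $\delta$ has a nonzero $O_x$-invariant linear form for some $x$ if and only if its central character satisfies $\omega_\delta(-1)=1$.
\end{theorem}

For the split group $\GL_n(F)$, orthogonal distinction of cuspidal representations was worked out by Hakim and Mao \cite{HMa} in depth zero, by Hakim and Lansky \cite{HL} and Hakim \cite{H} in the tame case, and by Zou \cite{Z} for all odd $p$. There the total multiplicity is $4$ or $0$. Wang and Zou \cite{WZ} treated the Steinberg representation of $\GL_n(F)$.

For $\GL_m(D)$, attention has gone to the other kind of involution, which comes from hermitian matrices. Matringe, S\'echerre, Stevens and Suzuki \cite{MSSS} classified the distinguished discrete series in that case; see \cite{V} for tempered representations. The skew-hermitian case falls under two general theories. The formula of Hakim and Murnaghan \cite{HM} applies to tame cuspidal representations, and the work of Chaudouard and Chen \cite[\S5.4]{CC} relates generic distinction of an induced family to distinction of the inducing representations. To our knowledge, the discrete series problem itself has remained open for $m>1$.

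Our results place no tameness condition on the representations, and they include the non-cuspidal discrete series, whose multiplicities are unbounded as $m$ grows. We do not treat $p=2$.

\subsection{The individual multiplicities}\label{sec:individual}

Let $\Omega=F^\times/(F^\times)^2$ and $\disc x=(-1)^m\Nrd x\in\Omega$. By \cite{Ts}, each set $X_d=\{x\in X:\disc x=d\}$ is a single $G$-orbit, except that $X_1$ is empty when $m=1$. For $\pi$ of finite length, put
$$\mu_d(\pi)=\dim\Hom_G(\pi,C^\infty(X_d)),\qquad \mu(\pi)=\sum_{d\in\Omega}\mu_d(\pi)[d]\in\Z[\Omega].$$
Thus $\mu_d(\pi)=\dim\Hom_{O_x}(\pi,1)$ for $x\in X_d$.

Every discrete series representation of $G$ has the form $\St_k(\rho)$, with $\rho$ a cuspidal representation of $G_{m_0}$ and $m=km_0$. The transfer of $\rho$ is $\St_s(\pi_0)$ with $s\in\{1,2\}$ and $\pi_0$ cuspidal, and the transfer of $\St_k(\rho)$ is $\St_{ks}(\pi_0)$. If $s=2$ then $m_0$ is odd. (See \cite[\S4]{MSSS}.)

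Let $E=F[\beta]$ be the field attached to a simple character contained in $\rho$, with $E=F$ in depth zero. Let $L$ be the unramified extension of $E$ with $[L:F]=2m_0$. Using the Hilbert symbol, define
$$\Omega_\rho=\{d\in\Omega:(a,d)=(-1)^{m_0}\text{ for every quadratic subfield }F[\sqrt a]\text{ of }L\}.$$
The maximal tame subextension of $L/F$ has even degree, so $L$ has one or three quadratic subfields \cite{H}. In the first case $\Omega_\rho$ has two elements. In the second case $m_0$ is even and $\Omega_\rho=\{1\}$.

\begin{theorem}\label{individual}
The numbers $\mu_d=\mu_d(\St_k(\rho))$ are as follows. Those not listed are zero.
\begin{enumerate}
\item If $s=2$ then $\mu_d=\lceil k/2\rceil$ for $d\ne1$, and $\mu_1=\lceil k/2\rceil+(-1)^k$.
\item If $s=1$ and $\omega_\rho(-1)=-1$ then $\mu_1=1$ when $k$ is even.
\item If $s=1$, $\omega_\rho(-1)=1$ and $\Omega_\rho=\{1\}$ then $\mu_1=(k+1)^2$.
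\item If $s=1$, $\omega_\rho(-1)=1$ and $\Omega_\rho=\{d',d''\}$ then
\begin{itemize}
\item $\mu_{d'}=\mu_{d''}=(k+1)^2/2$ when $k$ is odd,
\item $\mu_1=((k+1)^2+1)/2$ and $\mu_{d'd''}=((k+1)^2-1)/2$ when $k$ is even.
\end{itemize}
\end{enumerate}
\end{theorem}

Write $\nu=|\Nrd|$ and use $\times$ for normalized parabolic induction. A {\it standard module} is a representation $\delta_1\nu^{a_1}\times\cdots\times\delta_t\nu^{a_t}$, where the $\delta_j$ are unitary discrete series representations and $a_1\ge\cdots\ge a_t$ are real. The irreducible tempered representations are the standard modules with all $a_j=0$ \cite{DKV}. So the next result completes the solution for tempered representations.

\begin{theorem}\label{standard}
If $\pi=\delta_1\nu^{a_1}\times\cdots\times\delta_t\nu^{a_t}$ is a standard module then $\Ext^i_{O_x}(\pi,1)=0$ for all $i>0$ and all $x\in X$, and
$$\mu(\pi)=\mu(\delta_1)\cdots\mu(\delta_t).$$
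\end{theorem}

\subsection{Euler characteristics and power sums}

Following Prasad \cite{P}, we approach multiplicities through Euler characteristics. For $\pi$ of finite length the spaces $\Ext^i_{O_x}(\pi,1)$ have finite dimension and vanish for large $i$ \cite{AS}. Put
$$e(\pi)=\sum_{x\in G\backslash X}\ \sum_i(-1)^i\dim\Ext^i_{O_x}(\pi,1)\,[\disc x]\in\Z[\Omega].$$
The Grothendieck groups of the $G_m$ together form a commutative ring under $\times$. We show in Proposition \ref{induction} that $e$ is a ring homomorphism. Define virtual representations $p_k$ by Newton's identity
\begin{equation}\label{newton}
1+\sum_{k\ge1}\St_k(\rho)\,t^k=\exp\Big(\sum_{k\ge1}p_k\,\frac{t^k}{k}\Big).
\end{equation}

\begin{theorem}\label{power}
If $k$ is even then $e(p_k)=(2/s)[1]$. If $k$ is odd then $e(p_k)=z$, where
$$z=\begin{cases}
\sum_{d\ne1}[d],&s=2,\\
0,&s=1,\ \omega_\rho(-1)=-1,\\
4|\Omega_\rho|^{-1}\sum_{d\in\Omega_\rho}[d],&s=1,\ \omega_\rho(-1)=1.
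\end{cases}$$
\end{theorem}

\subsection{Deducing Theorems \ref{total} and \ref{individual} from Theorems \ref{standard} and \ref{power}}

Theorem \ref{standard} gives $\mu(\St_k(\rho))=e(\St_k(\rho))$. Let $\psi$ be a character of $\Omega$ and apply $\psi\circ e$ to (\ref{newton}). By Theorem \ref{power},
$$1+\sum_{k\ge1}\psi(\mu(\St_k(\rho)))\,t^k=\Big(\frac{1+t}{1-t}\Big)^{\psi(z)/2}(1-t^2)^{-1/s}.$$
If $s=1$ then $\psi(z)$ is $\pm4$ or $0$, and the coefficient of $t^k$ is $(\pm1)^k(k+1)^2$ or $(1+(-1)^k)/2$, respectively. If $s=2$ then $\psi(z)=3$ for $\psi=1$ and $\psi(z)=-1$ otherwise, and the coefficient is $2k+1$ or $(-1)^k$, respectively.

Fourier inversion on $\Omega$ gives Theorem \ref{individual}. Taking $\psi=1$ gives Theorem \ref{total}, because $l=ks$ and $N=2m_0/s$ is odd exactly when $s=2$.

\subsection{Proof outlines for Theorems \ref{standard} and \ref{power}}

Theorem \ref{standard} is proved in \S\ref{sec:induction} by the geometric lemma and dimension shifting.

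For a cuspidal representation, Mackey theory writes the multiplicity as a sum over the orbits in $X$ of the inducing subgroup. The main new step in this paper is that such a formula also holds for $e(p_k)$, although $p_k$ is not compactly induced (Proposition \ref{index}). To prove it, we observe that functions supported on {\it integral} matrices give a finitely generated graded module over the polynomial part of an affine Hecke algebra. We then read $e(p_k)$ from a Hilbert series of that module. The finite cuspidal representation in Mackey's formula is replaced by a Deligne--Lusztig virtual character attached to a non-regular character of an elliptic torus.

In evaluating the sum we use two ideas of Hakim \cite{H}. The first is to base everything at a form for which a maximal subfield is self-adjoint, and to count orbits of its multiplicative group on all forms at once. The second is that the sign character coming from the Heisenberg representation only needs to be known on the identity component of a finite orthogonal group. Our handling of simple characters in \S\ref{sec:chi} follows the pattern of S\'echerre \cite{S4} and Zou \cite{Z}.

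\section{Discrete series and simple types}\label{sec:types}

\subsection{Segments}\label{sec:segments}

The following facts are in \cite[\S2]{Ta}. The representation
$$I=\rho\nu^{s(k-1)/2}\times\rho\nu^{s(k-3)/2}\times\cdots\times\rho\nu^{s(1-k)/2}$$
is multiplicity free, with constituents $Z_S$ indexed by the subsets $S$ of $\{1,\dots,k-1\}$. Cutting the segment at the places in $S$ gives a standard module $I_S\subset I$ with $|S|+1$ factors. Its constituents are the $Z_{S'}$ with $S'\subset S$. In particular, $I_\emptyset=\St_k(\rho)$.

\subsection{Inducing data}

Fix $\rho$ and $k$, and let $m=km_0$. Forming $k\times k$ block matrices from a maximal simple stratum of $\rho$ gives a simple stratum $[\fa,\beta]$ in $A$. We allow $\beta=0$, and we arrange that $\fa\subset\M_m(\fo_D)$. Put $K=\GL_m(\fo_D)$.

The centralizer of $E$ in $A$ is $B=\M_n(C)$, with $n=kr$, and $\fb=\fa\cap B=\M_n(\fo_C)$. Here $C$ is a central division $E$-algebra of degree $c$, where $c=1$ if $[E:F]$ is even and $c=2$ otherwise. We have $[E:F]\,cr=2m_0$. Let $\fk$ and $\fk_E$ be the residue fields of $C$ and $E$. Write $U^1(\fb)=1+\varpi_C\fb$, $\sG=\GL_n(\fk)$ and $\bN=\varpi_C^{\Z}\fb^\times$. Thus $\bN$ is the normalizer of $\fb$ in $B^\times$.

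We use four facts from the theory of types. For (T1) and (T2), see \cite{S1,S2} or the summaries in \cite[\S2]{MS} and \cite[\S2]{Ch}. For (T3) and (T4), see \cite[Th\'eor\`eme 4.6]{S3}, \cite{SS1}, \cite[\S\S3--5]{MS} and \cite[Theorem 5.6]{SS2}.

\begin{itemize}
\item[(T1)] The order $\fa$ is the only hereditary order that is normalized by $E^\times$ and meets $B$ in $\fb$. There are groups
$$H^1=1+\fh^1\ \subset\ J^1=1+\fj^1\ \subset\ J=\fb^\times J^1,$$
normalized by $\bN$, with $J^1$ pro-$p$ and $J/J^1=\fb^\times/U^1(\fb)=\sG$. The lattices $\fh^1$ and $\fj^1$ are $\fb$-bimodules, and $J^1/H^1\cong\fj^1/\fh^1$. For $b\in B^\times$ we have $J^1bJ^1\cap B^\times=U^1(\fb)\,b\,U^1(\fb)$.

\item[(T2)] The simple character $\theta$ of $H^1$ determined by $\rho$ has intertwining set $J^1B^\times J^1$. The pairing $\theta([u,v])$ makes $J^1/H^1$ a nondegenerate symplectic $\mathbb F_p$-space. Each $b\in B^\times$ has a one-dimensional intertwining space for the Heisenberg representation $\eta$ of $J^1$. There are extensions $\kappa$ of $\eta$ to $J$ that are intertwined by all of $B^\times$. The set of these is stable under twisting by the $\varpi_C$-invariant characters of $\sG$.

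\item[(T3)] Given such a $\kappa$, there is a cuspidal representation $\varrho$ of $\GL_r(\fk)$, whose stabilizer in $\Gal(\fk/\fk_E)$ has order $s$, with the following properties. Let $\varrho^{\times k}$ be the parabolically induced representation of $\sG$, and put
$$\Lambda={\rm ind}_J^K(\kappa\otimes\varrho^{\times k}),\qquad P={\rm ind}_K^G\Lambda,\qquad \bM(V)=\Hom_K(\Lambda,V).$$
Then $\Lambda$ is induced from a simple type, and $P$ is a projective generator of the Bernstein block of $\St_k(\rho)$. The algebra $\cH=\bM(P)=\End_G(P)^{\rm op}$ is an affine Hecke algebra of type $\GL_k$. Its standard basis $T_w$ is indexed by the group $\Z^k\rtimes S_k$ of block monomial matrices in $B^\times$ whose nonzero blocks are powers of $\varpi_C^{c/s}$, and $T_w$ is supported on $KwK$. The $T_w$ with $w\in S_k$ span $\cH_0=\End_\sG(\varrho^{\times k})^{\rm op}$.

\item[(T4)] Let $\st_j(\varrho)$ be the generic constituent of $\varrho^{\times j}$. If $k_1+\cdots+k_t=k$ then, as $\cH_0$-modules,
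$$\bM(\St_{k_1}(\rho)\times\cdots\times\St_{k_t}(\rho))\cong\Hom_\sG(\varrho^{\times k},\st_{k_1}(\varrho)\times\cdots\times\st_{k_t}(\varrho)).$$
\end{itemize}

The dimension of $\eta$ is a power of $p$, and the characters of $\sG$ have order prime to $p$. So $\eta$ has exactly one extension to $J$ whose determinant has $p$-power order. It is among the extensions in (T2), because the determinants of those are $\varpi_C$-invariant. {\it From now on $\kappa$ is this extension.} Note that $\kappa(-1)=1$.

\subsection{The virtual character $\sR$}\label{sec:R}

Let $\fl_0\subset\fl$ be the extensions of $\fk$ of degrees $r$ and $n$. Embed $\fl$ in $\M_n(\fk)$ and put $\sT=\fl^\times$. The representation $\varrho$ is attached to a $\fk$-regular character $\lambda_0$ of $\fl_0^\times$. Put
$$\lambda=\lambda_0\circ N_{\fl/\fl_0},\qquad \sR=\sR_k=(-1)^{n-1}R_\sT^\sG(\lambda).$$
The formula for generic characters in \cite[Theorem 10.7]{DL} says that
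$$1+\sum_{k\ge1}\st_k(\varrho)\,t^k=\exp\Big(\sum_{k\ge1}\sR_k\,\frac{t^k}{k}\Big).$$
Hence (T4) gives an equality of virtual $\cH_0$-modules
\begin{equation}\label{Mp}
\bM(p_k)=\Hom_\sG(\varrho^{\times k},\sR).
\end{equation}
We record three further properties.
\begin{itemize}
\item All proper Jacquet modules of $\sR$ vanish as virtual representations, since $\sT$ is elliptic.
\item The stabilizer of $\lambda$ in $\Gal(\fl/\fk_E)$ has order $ks$. Indeed, the stabilizer of $\lambda_0$ in $\Gal(\fl_0/\fk_E)$ maps isomorphically onto that of $\varrho$ in $\Gal(\fk/\fk_E)$. In particular, if $s=2$ then $c=2$, $r$ is odd and $\lambda_0(-1)=1$.
\item Comparing central characters, $\lambda(-1)=\omega_\rho(-1)^k$.
\end{itemize}

\section{Lemmas involving pro-$p$ groups}

In the first two lemmas, $Q$ is a pro-$p$ group with a continuous automorphism $\tau$ such that $\tau^2=1$. Both lemmas are well known.

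\begin{lemma}\label{fixed}
Suppose $Q$ acts transitively, with closed stabilizers, on a set $Y$. Let $\alpha$ be a permutation of $Y$ with $\alpha^2=1$ and $\alpha(qy)=\tau(q)\alpha(y)$. Then the fixed points of $\alpha$ form exactly one $Q^\tau$-orbit.
\end{lemma}

\begin{proof}
The group $Q\rtimes\Z/2$ acts on $Y$, and each stabilizer maps onto $\Z/2$. Conjugacy of Sylow $2$-subgroups in $Q\rtimes\Z/2$ gives a fixed point. Their conjugacy in a stabilizer gives transitivity.
\end{proof}

We often use the following case. Let $\sigma$ be an involution of the algebra $A$, let $\alpha=\pm\sigma$, and let $U$ be a $\sigma$-stable pro-$p$ subgroup of $G$. Then the fixed points of $\alpha$ in an $\alpha$-stable double coset $UyU$ form exactly one orbit under $y'\mapsto uy'\sigma(u)$. Here $Q=U\times U$, and $\tau$ exchanges the factors.

\begin{lemma}[Kawanaka--Matsuyama \cite{KM}]\label{KM}
If $\xi$ is an irreducible smooth representation of $Q$, then its space of $Q^\tau$-fixed vectors has dimension $1$ if $\xi\circ\tau\cong\xi^\vee$, and is zero otherwise.
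\end{lemma}

Put $G^+=G\cap\M_m(\fo_D)$ and $X_d^+=X_d\cap G^+$. The next lemma is a version for the monoid $G^+$ of the finite generation argument in \cite{AAG}.

\begin{lemma}\label{generation}
Let $U=1+\varpi_D^i\M_m(\fo_D)$ with $i\ge1$. There are finitely many functions $\phi_j\in C_c^\infty(X_d^+)^U$ such that
$$C_c^\infty(X_d^+)^U\subset\sum_jC_c^\infty(G^+/U)*\phi_j.$$
\end{lemma}

\begin{proof}
Let $x\in X_d^+$. We first show that the $K$-orbit of $x$ contains a diagonal matrix $y$ whose entries have nondecreasing valuations. Suppose the least valuation of an entry of $x$ is attained at $x_{21}$, say, and not on the diagonal. Choose a unit $a$ such that $ax_{21}$ has trace zero. An elementary operation replaces $x_{11}$ by $x_{11}+2ax_{21}+ax_{22}\bar a$, which has the least valuation. A diagonal entry of least valuation can be split off, and we continue by induction.

Now write $y=a\cdot y_0$, where $a={\rm diag}(\varpi_D^{n_1},\dots,\varpi_D^{n_m})$ and $0\le n_1\le\cdots\le n_m$. We can do this so that the valuations of the entries of $y_0$ start at $0$ or $1$ and increase in steps of $0$ or $1$. Such $y_0$ lie in a compact subset of $X_d^+$, and hence in finitely many $U$-orbits. Let the $\phi_j$ be the characteristic functions of these orbits.

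The matrices $a$, $y_0$ and $a^*$ are diagonal with nondecreasing valuations, so the Iwahori factorization of $U$ gives $UaUy_0Ua^*U=UyU$. By Lemma \ref{fixed},
$$(UaU)\cdot y_0\subset X\cap UyU=U\cdot y.$$
Therefore $1_{UaU}*1_{U\cdot y_0}$ is a positive multiple of $1_{U\cdot y}$. Finally, $1_{U\cdot x}$ is a $K$-translate of $1_{U\cdot y}$.
\end{proof}

\section{Symmetric embeddings}

\subsection{The base point}

Lifting a generator of $\sT$ to an element of $\fb^\times$ of order prime to $p$ gives a field $L_k\subset B$, unramified over $E$, with residue field $\fl$. It has degree $2m$ over $F$ and degree $k$ over a copy of $L$. By \cite[(4.14)]{KMRT}, the identity map of $L_k$ extends to an orthogonal involution of $A$. Fix one, and write it as $\sigma=\sigma_{x_0}$ with $x_0\in X$.

The involution $\sigma$ fixes $\beta$ and stabilizes $B$. Since $\fl$ acts irreducibly on $\fk^n$, the order $\fb$ is the only maximal order of $B$ containing $\fo_{L_k}$. So $\sigma(\fb)=\fb$, and then $\sigma(\fa)=\fa$ by (T1).

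\subsection{Simple characters are symmetric}

Results like the following appear in \cite{Z} and \cite{MSSS}, and invariant approximations to $\beta$ go back to Stevens \cite{St}. We give a proof in the form that we need.

\begin{lemma}\label{symmetric}
The involution $\sigma$ stabilizes $\fh^1$ and $\fj^1$, and $\theta\circ\sigma=\theta$.
\end{lemma}

\begin{proof}
We recall the recursive description of these objects from \cite[\S3]{S1}. Let $\fP$ be the radical of $\fa$ and let $l=-k_0(\beta,\fa)$. Choose any $\gamma\in\beta+\fP^{-l}$ that defines a simple stratum of level $l$. The orders $\fh(\beta)$ and $\fj(\beta)$, whose intersections with $\fP^i$ are denoted $\fh^i(\beta)$ and $\fj^i(\beta)$, satisfy
$$\fh(\beta)=\fb+\fh^{\lfloor l/2\rfloor+1}(\gamma),\qquad \fj(\beta)=\fb+\fj^{\lfloor (l+1)/2\rfloor}(\gamma).$$
A simple character of $H^{i+1}(\beta)$ factors through the reduced norm of $B$ on $H^{i+1}(\beta)\cap B^\times$. On $H^{i'+1}(\gamma)$, where $i'=\max(i,\lfloor l/2\rfloor)$, it is the product of a simple character for $\gamma$ with $1+a\mapsto\psi_F({\rm Trd}((\beta-\gamma)a))$, where $\psi_F$ is a fixed additive character. These two subgroups generate $H^{i+1}(\beta)$. When $\beta$ is minimal, one takes $\gamma=0$, $\fh(0)=\fj(0)=\fa$ and the trivial simple character for $\gamma$. When $\beta\in F$, only the first subgroup occurs.

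Reduced norms and traces are preserved by $\sigma$. So, by induction along the approximations, it suffices to show that $\gamma$ can be chosen $\sigma$-fixed whenever $\beta$ is.

Let $B_\gamma$ be the centralizer of $\gamma$. For every integer $i$ we have
\begin{equation}\label{critical}
g\in\fP^i,\quad \gamma g-g\gamma\in\fP^{i-l}\quad\Longrightarrow\quad g\in B_\gamma+\fP^{i+1}.
\end{equation}
For $i=0$ this is the definition of a simple stratum. For general $i$, apply that case to an off-diagonal block for the direct sum of the lattice chain of $\fa$ and its translate by $i$. This is allowed because $k_0$ depends only on $\gamma$ and the period of the lattice sequence \cite[\S2]{S1}.

Let $Y$ be the set of $G$-conjugates of $\gamma$ that lie in $\beta+\fP^{-l}$. It is $\sigma$-stable by the Skolem--Noether theorem. Given $\gamma'\in Y$, the space $W=\{g\in A:\gamma'g=g\gamma\}$ has the same dimension as $B_\gamma$. By (\ref{critical}), the graded space of $W$ for the $\fP$-adic filtration is contained in that of $B_\gamma$. Counting dimensions over one period shows that the two are equal. So $W$ meets $1+\fP$, and $\gamma'$ is conjugate to $\gamma$ under $1+\fP$.

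Thus the stabilizer of $\beta+\fP^{-l}$ in $1+\fP$ is transitive on $Y$, and every element of $Y$ defines a simple stratum. Lemma \ref{fixed} provides a $\sigma$-fixed one.
\end{proof}

It follows that the contragredient of $g\mapsto\kappa(\sigma(g)^{-1})$ extends $\eta$. Its determinant has $p$-power order, so it is equivalent to $\kappa$.

\subsection{Discriminants}

\begin{lemma}\label{disc}
Let $x\in X$ and $i\in G$.
\begin{enumerate}
\item If $\sigma_x(i)=-i$ then $\disc x=(-1)^m\Nrd i$.
\item If $\sigma_x(i)=i$ and $i^2=a$ is a nonsquare in $F^\times$ then $(a,\disc x)=(-1)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the matrix $ix$ is hermitian. Diagonalizing it shows that its reduced norm is a square.

In (2), we may assume after conjugation that $i$ is a scalar matrix with entry in $D$. Then $i^*=-i$, so $x$ anticommutes with $i$. Choose $j\in D^\times$ anticommuting with $i$. Then $x=yj$ with $y\in\GL_m(F[i])$, and $\disc x=N_{F[i]/F}(\det y)\,(j^2)^m$. Since $D$ is a division algebra, $(a,j^2)=-1$.
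\end{proof}

Let $\epsilon\in\Omega$ be the class of a nonsquare unit and put $u=\epsilon^{e(E/F)}$. For any unramified extension of $E$, the norm to $F$ of a nonsquare unit has class $u$.

\begin{lemma}\label{four}
The sum of $[\disc(ax_0)]$ over the four classes $a\in L_k^\times/(L_k^\times)^2$ equals $4|\Omega_\rho|^{-1}\sum_{d\in\Omega_\rho}[d]$ if $k$ is odd, and $2[1]+2[u]$ if $k$ is even.
\end{lemma}

\begin{proof}
The classes $\disc(ax_0)=N_{L_k/F}(a)\disc x_0$ are equidistributed on a coset of the image $\Gamma$ of $N_{L_k/F}$ in $\Omega$. By the projection formula for Hilbert symbols, $\Gamma$ is the annihilator of the classes that become squares in $L_k$. By Lemma \ref{disc}(2), the coset consists of those $d$ with $(a,d)=(-1)^m$ for every quadratic subfield $F[\sqrt a]$ of $L_k$.

If $k$ is odd, then $L_k$ and $L$ have the same quadratic subfields and $m\equiv m_0\pmod 2$, so the coset is $\Omega_\rho$. If $k$ is even, the coset is $\Gamma$. In that case $\Gamma=\{1,u\}$, because $N_{L_k/L}(L_k^\times)=\fo_L^\times\varpi_L^{k\Z}$.
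\end{proof}

\section{The character $\chi_b$}\label{sec:chi}

The map $y\mapsto yx_0$ identifies $\{y\in G:\sigma(y)=y\}$ with $X$, and the action of $G$ becomes $y\mapsto gy\sigma(g)$. The stabilizer of $y$ is the fixed group of
$$\tau_y(g)=y\sigma(g)^{-1}y^{-1}.$$
For a subgroup $Q$ of $G$, write $Q_y$ for the stabilizer of $y$ in $Q$. In this section we simplify the integers
$$n(y)=\langle1,\kappa\otimes\sR\rangle_{J_y},$$
which depend only on the $J$-orbit of $y$.

\begin{lemma}\label{inB}
If $n(y)\ne0$ then the $J$-orbit of $y$ meets $B^\times$.
\end{lemma}

\begin{proof}
The character $\theta$ must be trivial on $H^1_y$. Lemma \ref{KM}, applied to $H^1\cap\tau_y(H^1)$, gives $\theta(h)=\theta(y\sigma(h)y^{-1})$ on that group. Since $\theta\circ\sigma=\theta$, this says that $y$ intertwines $\theta$. By (T1) and (T2), the set $J^1yJ^1\cap B^\times$ is a single $U^1(\fb)$-double coset, and it is $\sigma$-stable. Lemma \ref{fixed} gives a $\sigma$-fixed element $b$ in it. The same lemma, applied to $J^1yJ^1$, shows that $y$ and $b$ lie in one $J^1$-orbit.
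\end{proof}

For the rest of this section, $b$ is a $\sigma$-fixed element of $B^\times$.

\begin{lemma}\label{line}
If $J'$ is a pro-$p$ group with $J^1\subset J'\subset J$, then the space of $J'_b$-fixed vectors in $\kappa$ has dimension one.
\end{lemma}

\begin{proof}
The group $Q=J'\cap\tau_b(J')$ is $\tau_b$-stable and lies between $J^1\cap bJ^1b^{-1}$ and $J\cap bJb^{-1}$. By the remark after Lemma \ref{symmetric}, $(\kappa\circ\tau_b)^\vee$ is equivalent to $g\mapsto\kappa(b^{-1}gb)$. So (T2) shows that $\Hom_Q(\kappa,(\kappa\circ\tau_b)^\vee)$ has dimension one.

Let $a(\xi)$ be the multiplicity of an irreducible representation $\xi$ in $\kappa|Q$. We have shown that
$$\sum_\xi a(\xi)\,a((\xi\circ\tau_b)^\vee)=1.$$
Hence exactly one constituent satisfies $\xi\circ\tau_b\cong\xi^\vee$, and it has multiplicity one. Now apply Lemma \ref{KM}.
\end{proof}

Let $\sG_b$ be the image of $J_b$ in $\sG$. It acts on the line of $J^1_b$-fixed vectors in $\kappa$ by a character $\chi_b$, and
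$$n(b)=\langle1,\chi_b\otimes\sR\rangle_{\sG_b}.$$
By Lemma \ref{line}, $\chi_b$ is trivial on every $p$-subgroup of $\sG_b$.

\begin{lemma}\label{inN}
If $b\notin\bN$ then $n(b)=0$.
\end{lemma}

\begin{proof}
Put $\fb'=b\fb b^{-1}\ne\fb$. The image of $\fb^\times\cap\fb'^\times$ in $\sG$ is a proper parabolic subgroup $\mathsf P$. Its unipotent radical $\mathsf N$ is the image of $\fb^\times\cap U^1(\fb')$. We claim that $\mathsf N\subset\sG_b\subset\mathsf P$.

Let $g\in J_b$, so that $g=bg'b^{-1}$ with $g'\in J$. Choose $v,v'\in\fb^\times$ congruent to $g,g'$ modulo $J^1$. Then $vbv'^{-1}$ lies in $J^1bJ^1\cap B^\times=U^1(\fb)bU^1(\fb)$. So $v\in U^1(\fb)(\fb^\times\cap\fb'^\times)$, and $g$ has image in $\mathsf P$.

Now let $v\in\fb^\times\cap U^1(\fb')$. Then $\tau_b(v)\in U^1(\fb)\cap\fb'^\times$, so $v$ and $\tau_b(v)$ commute modulo $U'=U^1(\fb)\cap U^1(\fb')$. The coset $v\tau_b(v)U'$ is therefore $\tau_b$-stable, and it contains a fixed point by Lemma \ref{fixed}. This fixed point lies in $J_b$ and has the same image as $v$. The claim follows.

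Since $\chi_b$ is trivial on $\mathsf N$, the number $n(b)$ depends only on the virtual representation $\sR^{\mathsf N}$ of $\mathsf P/\mathsf N$, which is zero.
\end{proof}

Suppose now that $b\in\varpi_C^j\fb^\times$. Then $\tau_b$ stabilizes $J$, $J^1$ and $H^1$, and by Lemma \ref{fixed} the group $\sG_b$ is the full fixed group of $\tau_b$ in $\sG$. On $\M_n(\fk)$, the involution $\sigma$ fixes the maximal subfield $\fl$, so it is $\fk$-linear and orthogonal. There are thus two cases.
\begin{itemize}
\item If $c$ divides $j$, then $b$ is a power of $\varpi_E$ times a $\sigma$-fixed unit, and $\sG_b$ is an orthogonal group over $\fk$.
\item If $c=2$ and $j$ is odd, then $\sG_b$ is a unitary group for $\fk/\fk_E$.
\end{itemize}

\begin{lemma}\label{sign}
Let $b\in\bN$. If $\sG_b$ is unitary then $\chi_b$ is trivial. If $\sG_b$ is orthogonal then $\chi_b$ is trivial on the special orthogonal group.
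\end{lemma}

\begin{proof}
The automorphism $\tau_b$ inverts $\theta$, so it reverses the symplectic form on $W=J^1/H^1$. Its eigenspaces $W^+$ and $W^-$ are therefore Lagrangian, and $J^1_b$ maps onto $W^+$. Let $v$ be a nonzero $J^1_b$-fixed vector. As $h$ runs over representatives of $W/W^+\cong W^-$, the vectors $\eta(h)v$ form a basis of the space of $\eta$. For $g\in J_b$ we have
$$\kappa(g)\eta(h)v=\chi_b(g)\,\eta(ghg^{-1})v.$$
So $\chi_b(g)^{-1}\kappa(g)$ is a monomial matrix whose nonzero entries have $p$-power order. Take determinants, and recall that $\det\kappa$ has $p$-power order, that $\chi_b$ has order prime to $p$, and that $\dim\kappa$ is a power of $p$. We find that $\chi_b(g)$ is the sign of $g$ as a permutation of $W^-$.

The group ${\rm SL}(W^-)$ is generated by elements of odd order $p$. It is thus enough to show that $\det_{\mathbb F_p}(g|W^-)$ is a power of $N_{\fk/\mathbb F_p}(\det g)$ for $g\in\sG_b$, since this norm is trivial on the groups in the statement.

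Put $\sigma'(a)=b\sigma(a)b^{-1}$. Identify $W$ with $\fj^1/\fh^1$, so that $W^-$ is the fixed space of $\sigma'$. Let $\fb\otimes_\Z\fb$ act on $W$ by $(b_1\otimes b_2)a=b_1a\sigma'(b_2)$. Then $\sigma'$ is semilinear for the exchange of the two factors, and $g$ acts as $g\otimes g$. The simple modules are
$$Z_\varphi=\fk^n\otimes_{\fk,\varphi}\fk^n,\qquad\varphi\in{\rm Aut}(\fk).$$
Choose a maximal chain of $\sigma'$-stable submodules of $W$. Taking $\sigma'$-fixed vectors is exact, and each quotient in the chain is of one of three kinds.
\begin{itemize}
\item It is $Z_\varphi\oplus\sigma'(Z_\varphi)$. The fixed space is isomorphic to $Z_\varphi$.
\item It is $Z_1$. By Schur's lemma $\sigma'$ is, up to sign, the exchange of factors. The fixed space is ${\rm Sym}^2\fk^n$ or $\wedge^2\fk^n$.
\item It is $Z_\varphi$ with $\varphi$ of order two. Then $\sigma'$ is $\varphi$-semilinear, and the fixed space is a form of $Z_\varphi$ over the fixed field of $\varphi$.
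\end{itemize}
The determinant of $g$ over $\mathbb F_p$ on the fixed space is the power of $N_{\fk/\mathbb F_p}(\det g)$ with exponent $2n$, $n\pm1$ or $n$, respectively.
\end{proof}

\section{Parabolic induction}\label{sec:induction}

\subsection{The geometric lemma}

Write ${\bf E}(\pi)$ for the sum of the spaces $\Ext^i_{O_x}(\pi,1)$ over all $i$ and all $x\in G\backslash X$. It is graded by $i$ and by $\disc x$. We say that an irreducible representation $\pi$ has {\it exponent} $a\in\mathbb R$ if $\pi\nu^{-a}$ has unitary central character.

\begin{proposition}\label{induction}
For representations of finite length, $e(\pi_1\times\pi_2)=e(\pi_1)e(\pi_2)$. For a standard module,
$${\bf E}(\delta_1\nu^{a_1}\times\cdots\times\delta_t\nu^{a_t})\cong{\bf E}(\delta_1)\otimes\cdots\otimes{\bf E}(\delta_t).$$
\end{proposition}

\begin{proof}
We compute the smooth homology $H_*(O_x,\pi_1\times\pi_2)$, whose dual is the Ext group. Let $\pi_i$ be a representation of $G_{m_i}$. The restriction of $\pi_1\times\pi_2$ to $O_x$ has a finite filtration indexed by the orbits of subspaces $W$ of dimension $m_1$ in the skew-hermitian space $D^m$. By Witt's theorem, an orbit is determined by the isometry class of $W$.

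Let $W_0$ be the radical of $W$ and let $j=\dim W_0$. The stabilizer of $W$ is $Q=(G_j\times O_1\times O_2)\ltimes N$. Here $O_1$ and $O_2$ are the isometry groups of $W/W_0$ and $W^\perp/W_0$, and $N$ is the unipotent radical of the stabilizer of $W_0$. The image of $N$ in $G_{m_1}\times G_{m_2}$ is the product of the unipotent radicals of types $(j,m_1-j)$ and $(m_2-j,j)$. By Shapiro's lemma, the orbit contributes
$$H_*\big(G_j\times O_1\times O_2,\ r_{j,m_1-j}(\pi_1)\otimes r_{m_2-j,j}(\pi_2)\otimes\nu^a\big).$$
The Jacquet modules are normalized, and $g\in G_j$ acts through $g$ in the first of the four blocks and through $(g^*)^{-1}$ in the last. The twist is given by
$$a=m+(m_1-j)+(m_2-j)-(2m-2j-1)=1.$$
The four terms come from the normalization of induction, the normalizations of the two Jacquet modules, and the modulus character of $Q$.

By the K\"unneth formula, the orbits with $j=0$, summed over $x$, contribute the dual of ${\bf E}(\pi_1)\otimes{\bf E}(\pi_2)$.

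Suppose $j>0$. The contribution of an irreducible subquotient of the Jacquet modules has a tensor factor $H_*(G_j,\pi'\otimes\pi''\otimes\nu)$, where $\pi'$ and $\pi''$ belong to the first and last blocks. This factor is dual to an Ext group between two irreducible representations of $G_j$. Since the center of $G_j$ is not compact, its Euler characteristic is zero \cite[\S2]{P}. This proves the first assertion.

If $\pi'$ and $\pi''$ have exponents $a'$ and $a''$, the action of the center shows that this factor vanishes unless $a'-a''+1=0$. Take $\pi_1=\delta_1\nu^{a_1}$, and let $\pi_2$ be the product of the remaining factors of a standard module. Casselman's criterion and the formula for Jacquet modules of induced representations give $a'\ge a_1\ge a_2\ge a''$. So only the orbits with $j=0$ contribute. As $\nu$ is trivial on each $O_x$, the second assertion follows by induction on $t$.
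\end{proof}

\subsection{Proof of Theorem \ref{standard}}

Call $\pi$ {\it acyclic} if $\Ext^i_{O_x}(\pi,1)=0$ for all $i>0$ and all $x$. By Proposition \ref{induction}, it suffices to prove that $\St_k(\rho)$ is acyclic. We use induction on $k$.

In the notation of \S\ref{sec:segments}, let $Z=Z_{\{1,\dots,k-1\}}$. The inclusions among the $I_S$, with alternating signs, give a complex
$$0\to I_\emptyset\to\bigoplus_{|S|=1}I_S\to\cdots\to\bigoplus_{|S|=k-1}I_S\to Z\to0.$$
It is exact, as one sees by following each constituent $Z_{S'}$ through the subsets $S\supset S'$. For $S\ne\emptyset$, the module $I_S$ is acyclic by the induction hypothesis and Proposition \ref{induction}. Hence
$$\Ext^i_{O_x}(\St_k(\rho),1)\cong\Ext^{i+k-1}_{O_x}(Z,1)\qquad(i\ge1).$$
This also holds when $k=1$.

If $\omega_Z(-1)=-1$, the right side is zero. Otherwise it equals $\Ext^{i+k-1}(Z,{\rm Ind}_{F^\times O_x}^G\omega_Z)$, computed among representations of $G$ with central character $\omega_Z$. The cuspidal support of $Z$ has $k$ terms, so $Z$ has projective dimension at most $k-1$ in that category \cite[III.3.1, III.3.3]{ScS}. Thus the right side is again zero.\hfill$\square$

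\section{An Euler characteristic formula parametrized by $J$-orbits}

Let $v$ be the valuation of $F$. Define $\deg x=v(\Nrd x)$ for $x\in X$, and give $T_w\in\cH$ the degree $2v(\Nrd w)$. Let $\Delta$ be the degree of $T_w$ when $w$ is the scalar matrix $\varpi_C^{c/s}$ of $\M_n(C)$. In this section $J_x$ is the stabilizer of $x\in X$ in $J$.

\begin{proposition}\label{index}
For every sufficiently large $h$,
$$e(p_k^\vee)=\sum_x\langle1,\kappa\otimes\sR\rangle_{J_x}\,[\disc x],$$
where the sum is over the $J$-orbits of elements $x\in X\cap G^+$ with $h\le\deg x<h+\Delta$.
\end{proposition}

Fix $d\in\Omega$. Let $P^+\subset P$ be the span of the $G^+$-translates of $\Lambda$, and put
$$\cH^+=\bM(P^+),\qquad\cM=\bM(C_c^\infty(X_d)),\qquad\cM^+=\bM(C_c^\infty(X_d^+)).$$
Then $\cH^+$ is a graded subalgebra of $\cH$, and $\cM^+$ is a graded $\cH^+$-module with finite-dimensional pieces $\cM^+_a$. Inverting the central element defined by $\varpi_F$ turns $\cH^+$ into $\cH$ and $\cM^+$ into $\cM$.

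\begin{lemma}\label{resolution}
The module $\cM^+$ has a finite graded resolution by modules $\cH^+\otimes_{\cH_0}N_i$, where the $N_i$ are finite-dimensional graded $\cH_0$-modules.
\end{lemma}

\begin{proof}
By (T3), $\cH^+$ is spanned by the $T_w$ with $w\in\Z_{\ge0}^k\rtimes S_k$. Its component of lowest positive degree contains Bernstein's commuting generators $Y_1,\dots,Y_k$. The Bernstein presentation and a count of dimensions in each degree give
$$\cH^+=\cH_0\otimes\C[Y_1,\dots,Y_k]=\C[Y_1,\dots,Y_k]\otimes\cH_0.$$
So $\cH^+$ is noetherian, and the Koszul complex on the $Y_i$ is a finite free resolution of $\cH_0=\cH^+/\cH^+_{>0}$. Since $\cH_0$ is semisimple, the minimal resolution of a finitely generated graded module has the required form. It remains to show that $\cM^+$ is finitely generated.

Choose $U$ as in Lemma \ref{generation} inside the kernel of $\Lambda$. By that lemma, $\cM^+$ is a quotient of a finite sum of copies of $\bM(C_c^\infty(G^+/U))$.

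The representation $C_c^\infty(G/U)$ is projective and finitely generated, so its component in our block embeds in $P^a$ for some $a$. Thus there is a $G$-map $f:C_c^\infty(G/U)\to P^a$ such that $\bM(f)$ is injective. After composing $f$ with a power of $\varpi_F$, we may assume that $f(1_U)\in(P^+)^a$. Then $\bM(f)$ embeds $\bM(C_c^\infty(G^+/U))$ in $(\cH^+)^a$. As $\cH^+$ is noetherian, we are done.
\end{proof}

\begin{proof}[Proof of Proposition \ref{index}]
Let $V$ be a representation of finite length in our block, and let $x\in X_d$. Duality, Shapiro's lemma and (T3) give
$$\Ext^i_{O_x}(V^\vee,1)=\Ext^i_G(C_c^\infty(X_d),V)=\Ext^i_\cH(\cM,\bM(V)).$$
Localizing the resolution in Lemma \ref{resolution} gives a projective resolution of $\cM$ by the modules $\cH\otimes_{\cH_0}N_i$. So the coefficient of $[d]$ in $e(p_k^\vee)$ is $\Phi(1)$, where $\Phi$ is the polynomial
$$\Phi(t)=\sum_{i,a}(-1)^i\langle N_{i,a},\bM(p_k)\rangle_{\cH_0}\,t^a.$$

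Decompose $\cH^+$ according to the double cosets $S_kwS_k$, with $w$ of minimal length. The $\cH_0$-module $\cH_0T_w\cH_0\otimes_{\cH_0}N_i$ is induced from the parabolic subalgebra attached to $S_k\cap wS_kw^{-1}$. This subalgebra is proper unless $w$ is a scalar matrix, and in that case the module is $N_i$ with its degree shifted by a multiple of $\Delta$. By (\ref{Mp}) and the vanishing of the Jacquet modules of $\sR$, properly induced modules are orthogonal to $\bM(p_k)$. Taking the Euler characteristic of the resolution in each degree, we obtain
$$\sum_a\langle\cM^+_a,\bM(p_k)\rangle_{\cH_0}\,t^a=\frac{\Phi(t)}{1-t^\Delta}.$$
Hence $\Phi(1)$ is the sum of any $\Delta$ consecutive coefficients of this series of large index. By (\ref{Mp}), the coefficient of $t^a$ is the inner product over $J$ of $\kappa\otimes\sR$ with the space of locally constant functions on the compact set $\{x\in X_d^+:\deg x=a\}$. Frobenius reciprocity on each $J$-orbit completes the proof.
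\end{proof}

\section{Evaluating the formula}

\subsection{Reduction to $\sT$-orbits}

By Lemmas \ref{inB} and \ref{inN}, only the orbits of elements $x=bx_0$ with $b\in\varpi_C^j\fb^\times$ contribute to Proposition \ref{index}. Such $x$ are integral when $j$ is large, and the degree condition confines $j$ to $2c/s$ consecutive integers. By Lemma \ref{fixed}, the $J$-orbits in question correspond bijectively to the $\sG$-orbits of $\sigma$-fixed elements $\bar b$ of $\bN/U^1(\fb)=\bN J^1/J^1$.

We now recall Lusztig's formula \cite[Theorem 3.3]{L}. Let $\tau$ be an involution of a connected reductive group $\sG$ over a finite field of odd order, and write $\varepsilon_{\mathsf H}$ for $-1$ raised to the split rank of a group $\mathsf H$. Then $\langle1,R_\sT^\sG(\lambda)\rangle_{\sG^\tau}$ is a sum over the rational double cosets $\sT g\sG^\tau$ for which the conjugate $\tau'$ of $\tau$ by $g$ stabilizes $\sT$. Let $\mathsf Z$ be the centralizer of the identity component of $\sT^{\tau'}$. The double coset contributes $\varepsilon_\sT\varepsilon_{\mathsf Z}$ if $\lambda$ agrees on $\sT^{\tau'}$ with a certain sign character, and it contributes zero otherwise. The sign character is trivial on central elements and on the identity component of $\sT^{\tau'}$.

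We apply this over $\fk$ in the orthogonal case and over $\fk_E$ in the unitary case. By Lemma \ref{sign} and the equality $\kappa(-1)=1$, the character $\chi_b$ can be nontrivial only if $n$ is even, $\sG_b$ is orthogonal and $\chi_b=\det$. In that case we extend $\chi_b$ to a character of $\sG$ and absorb it into $\lambda$. This changes nothing below, because for even $n$ the groups $\sT^{\tau_b}$ that occur consist of elements of determinant one.

When we sum over all $\sG$-orbits, the double cosets become the $\sT$-orbits of those $\sigma$-fixed $\bar b$ that normalize $\sT$. Since $\sigma$ is trivial on $\fl$, conjugation by such a $\bar b$ induces an element of $\Gal(\fl/\fk_E)$ of order one or two. We call the orbit {\it split} or {\it nonsplit} accordingly.

\begin{lemma}\label{split}
If $\omega_\rho(-1)^k=-1$, the split orbits contribute zero. Otherwise they contribute $1/s$ times the sum in Lemma \ref{four}.
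\end{lemma}

\begin{proof}
The centralizer of $\sT$ in $\bN/U^1(\fb)$ is the image of $L_k^\times$. It consists of $\sigma$-fixed elements, and $\sT$ acts on it through multiplication by squares. So the split orbits are represented by the elements $a\in L_k^\times$ with valuation in a range of $2/s$ consecutive integers, taken modulo squares of units.

For such an orbit, $\sT^{\tau_a}$ is a finite algebraic group with rational points $\pm1$, and $\mathsf Z=\sG$. Since $\varepsilon_\sT\varepsilon_\sG=(-1)^{n-1}$, the orbit contributes $[\disc(ax_0)]$ if $\lambda(-1)=1$, and zero otherwise.

If $s=1$, we obtain all four square classes of $L_k^\times$. If $s=2$, we obtain the two classes of one valuation. In that case $[L_k:E]$ is even, so $N_{L_k/F}(\varpi_E)$ is a square and the other two classes give the same discriminants.
\end{proof}

\begin{lemma}\label{nonsplit}
The nonsplit orbits contribute $(-1)^{k-1}(2/s)[u]$ if $ks$ is even, and zero otherwise.
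\end{lemma}

\begin{proof}
For a nonsplit orbit, $\bar b$ induces the element $\iota$ of order two in $\Gal(\fl/\fk_E)=\Gal(L_k/E)$. Then $\sT^{\tau_b}=\{t:t\iota(t)=1\}$ is a connected torus with centralizer $\sT$. So the orbit contributes $(-1)^{n-1}[\disc(bx_0)]$ if $\lambda\circ\iota=\lambda$, and zero otherwise. By \S\ref{sec:R}, an element of order two fixes $\lambda$ exactly when $ks$ is even. Assume this from now on. Then $n\equiv k\pmod2$, because $r$ is odd when $s=2$.

By the Skolem--Noether theorem, the elements of $B^\times$ that induce $\iota$ on $L_k$ form a coset $L_k^\times b_1$. This coset lies in $\bN$ and is $\sigma$-stable. Write $\sigma(b_1)=t_0b_1$. The equation $\sigma^2=1$ gives $t_0\iota(t_0)=1$, so by Hilbert's Theorem 90 we may take $b_1$ to be $\sigma$-fixed. Then $\sigma(ab_1)=\iota(a)b_1$ for $a\in L_k^\times$.

Let $L'$ be the fixed field of $\iota$. The $\sigma$-fixed elements $\bar b$ that induce $\iota$ are therefore the images of the elements of $L'^\times b_1$. The group $\sT$ acts on them through $t\mapsto t\iota(t)$, so there is one orbit for each valuation in $L'^\times$. Our range of $j$ allows $2/s$ valuations.

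Finally, let $b\in L'^\times b_1$ and choose a unit $i\in L_k$ with $\iota(i)=-i$. Since $[L':F]=m$, Lemma \ref{disc}(1) gives
$$\disc(bx_0)=(-1)^mN_{L_k/F}(i)=N_{L'/F}(i^2)=u,$$
because $i^2$ is a nonsquare unit of $L'$.
\end{proof}

\subsection{Proof of Theorem \ref{power}}

The data $s$, $\omega_\rho(-1)$ and $\Omega_\rho$ are unchanged when $\rho$ is replaced by $\rho^\vee$. So it suffices to compute $e(p_k^\vee)$, which is the sum of the contributions in Lemmas \ref{split} and \ref{nonsplit}. There are three cases.
\begin{enumerate}
\item $k$ is even. By Lemma \ref{four}, the sum is
$$\tfrac1s\big(2[1]+2[u]\big)-\tfrac2s[u]=\tfrac2s[1].$$
\item $k$ is odd and $s=1$. Only split orbits contribute. The sum is zero if $\omega_\rho(-1)=-1$, and it is $4|\Omega_\rho|^{-1}\sum_{d\in\Omega_\rho}[d]$ otherwise.
\item $k$ is odd and $s=2$. Then $\omega_\rho(-1)=1$, and $[E:F]$ and $m_0$ are odd. So $u=\epsilon$, the only quadratic subfield of $L$ is unramified, and $\Omega_\rho$ consists of the two classes of odd valuation. The split orbits contribute each of these classes once, and the nonsplit orbit contributes $[\epsilon]$. The sum is $\sum_{d\ne1}[d]$.
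\end{enumerate}
This proves Theorem \ref{power}, and with it Theorems \ref{total} and \ref{individual}.\hfill$\square$

\end{document}
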